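\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\fr}{\mathfrak r}
\newcommand{\er}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Efficient Estimation of Linear Functionals of Principal Components: A Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be i.i.d.\ centered Gaussian vectors in a separable Hilbert space. Koltchinskii, L\"offler and Nickl constructed an estimator of a linear functional of an eigenvector of their covariance operator that is asymptotically normal and efficient whenever the effective rank is $o(n)$. We give a short proof of this theorem, for the same estimator and in the same generality. Up to its linear term, the estimation error is controlled by four explicit functions of the data. Each has a small Lipschitz constant and changes sign under a symmetry of the sample, so Gaussian concentration bounds it with no analysis of bias. We also give a short proof of the matching minimax lower bound.
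\end{abstract}

\section{Introduction}

Principal component analysis estimates the eigenvectors of a covariance operator $\Sigma$ by those of the sample covariance $\hat\Sigma$. For fixed $\Sigma$, the limit theory goes back to \cite{Anderson,DPR}. In growing dimension, much of it concerns the spiked model \cite{Johnstone,Paul}. Koltchinskii and Lounici \cite{KL16,KL17} developed a dimension-free theory, in which the difficulty of the problem is measured by the effective rank $\er(\Sigma)=\operatorname{tr}(\Sigma)/\|\Sigma\|$.

Let $\theta$ be a unit eigenvector of $\Sigma$ for a simple eigenvalue. The plug-in estimator of $\ip{\theta}{u}$ can have a bias of order $\er(\Sigma)/n$, which exceeds its standard deviation when $\er(\Sigma)\gg\sqrt n$. A correction that restores the $\sqrt n$-rate was found in \cite{KL16}. Koltchinskii, L\"offler and Nickl \cite{KLN} then showed that a correction based on three subsamples also attains the optimal variance, throughout the range $\er(\Sigma)=o(n)$.

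Their proof rests on two theorems of \cite{KL16} about the perturbation series of an empirical spectral projection. One is a concentration inequality for the nonlinear part of the series, and the other describes its expectation. These results are transferred from projections to eigenvectors by means of a bias parameter, which is then estimated at two sample sizes.

Later work treats other estimators. Jackknife methods cover general smooth functionals when $\er(\Sigma)\le n^\alpha$ with $\alpha<1$ \cite{K22}, and higher-order Taylor corrections come within logarithmic factors of dimension $n$ \cite{CK}. Spiked models with small spectral gaps are studied in \cite{LCPC,Agterberg}. We know of no proof of the theorem of \cite{KLN} other than the original one.

In this paper we prove that theorem without spectral projections, perturbation series or a bias parameter. We write the empirical eigenvector of the $j$-th subsample as a multiple of $\theta+w_j$, with $w_j\perp\theta$. The estimator is then exactly $\kappa\,(\theta+w_1)$, where the distance of the scalar $\kappa$ from $1$ is controlled by
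\[
\ip{w_1}{w_2},\qquad \ip{w_2}{w_3},\qquad \|w_2\|^2-\|w_3\|^2 .
\]
The first two quantities, and also the nonlinear part of $\ip{w_1}{u}$, change sign when the first and third subsamples are reflected about the line spanned by $\theta$. The last one changes sign when the second and third subsamples are exchanged. Gaussian concentration therefore applies to all four with center zero, and no expectation has to be estimated. The only other non-elementary input is the standard bound on $\|\hat\Sigma-\Sigma\|$.

The individual tools are known. Splitting the eigenvector equation along a population eigenspace is classical; see \cite{Paul} and, for a recent treatment in terms of effective rank, \cite{DLH}. Sign symmetry was used by Fan, Wang, Wang and Zhu \cite{FWWZ} to identify the eigenvectors of an expected empirical projection. Applying Gaussian concentration to a perturbation remainder is an idea of \cite{KL16}, and extending a function from a set of large measure is a standard device \cite{McShane,BNT,Combes}. Our contribution is the observation that every error term of the estimator of \cite{KLN} is odd under a symmetry. For the lower bound we use the van Trees inequality, as \cite{KLN} does, but along a path of rotations, in the spirit of \cite{Wahl}.

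\section{Preliminaries}

\subsection{Notation and conventions}

Let $\HH$ be a real separable Hilbert space, and put $(x\otimes y)z=\ip yz x$. The operator, nuclear and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The observations $X_1,\dots,X_n$ are i.i.d.\ $N(0,\Sigma)$. The sample covariance of $N$ of them is the average of the $N$ operators $X_i\otimes X_i$.

Let $\mu_1>\mu_2>\dots$ be the distinct positive eigenvalues of $\Sigma$. Let $g_s$ be the distance from $\mu_s$ to the rest of the spectrum, and $\bar g_r=\min_{s\le r}g_s$. The index $r$ is fixed, and $\mu=\mu_r$ is always assumed to be simple, with unit eigenvector $\theta=\theta_r(\Sigma)$. Let $C$ be the operator that vanishes at $\theta$ and equals $(\mu I-\Sigma)^{-1}$ on $\theta^\perp$. It is self-adjoint, commutes with $\Sigma$, and satisfies
\[
C(\mu I-\Sigma)=I-\theta\otimes\theta,\qquad \|C\|=1/g_r .
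\]

\subsection{Gaussian bounds}

We quote two standard inequalities. The first is from \cite{KL17}; see also \cite[Section 9.2]{Vershynin}. There is a numerical constant $K_0\ge1$ such that the sample covariance of $N$ observations satisfies
\begin{equation}\label{opnorm}
\PP\Bigl\{\|\hat\Sigma-\Sigma\|>K_0\|\Sigma\|\sqrt{\tfrac{\er(\Sigma)+t}{N}}\Bigr\}\le e^{-t}
\qquad\text{if } t\ge1 \text{ and } \er(\Sigma)+t\le N .
\end{equation}

The second is Gaussian concentration. Let $Y$ be a centered Gaussian vector in a separable Hilbert space, whose covariance operator has norm at most $1$. If $h$ is a real $L$-Lipschitz function on this space, then
\begin{equation}\label{conc}
\PP\bigl\{|h(Y)-\E h(Y)|>L\sqrt{2t}\bigr\}\le2e^{-t},\qquad t>0 .
\end{equation}
See \cite[Theorem 5.6]{BLM}; the infinite-dimensional case follows by finite-dimensional projection. We use \eqref{conc} in the following form.

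\begin{lemma}\label{odd}
Let $Y$ be as above, let $U$ be a linear isometry such that $UY$ has the same law as $Y$, and let $\Omega$ be a Borel set with $U\Omega\subset\Omega$. If $f:\Omega\to\R$ is $L$-Lipschitz and $f\circ U=-f$, then
\[
\PP\bigl\{Y\in\Omega,\ |f(Y)|>L\sqrt{2t}\bigr\}\le2e^{-t},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
We may assume $\Omega\neq\emptyset$. The function $\tilde f(x)=\inf_{y\in\Omega}\{f(y)+L\|x-y\|\}$ is an $L$-Lipschitz extension of $f$ to the whole space. Hence $h=(\tilde f-\tilde f\circ U)/2$ is $L$-Lipschitz, equals $f$ on $\Omega$, and has $\E h(Y)=0$. Apply \eqref{conc}.
\end{proof}

\subsection{Perturbation theory and empirical eigenvectors}

Fix $a>1$ and $0<\tau<1/(4a)$. Empirical eigenvectors are selected as in \cite{KLN}. Given a covariance operator $A$, cut its spectrum at every gap of length at least $\tau\|A\|$, and number the resulting clusters from the top. Let $\hat\theta(A)$ be a unit vector in the spectral subspace of the $r$-th cluster, or any unit vector if there is none. Since eigenvectors are determined only up to sign, we adopt the convention of \cite{KLN} that $\ip{\hat\theta(A)}{\theta}\ge0$.

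Let $J=2\,\theta\otimes\theta-I$. This reflection fixes $\theta$ and equals $-I$ on $\theta^\perp$, so $J\Sigma J=\Sigma$ and $CJ=-C$.

\begin{lemma}\label{pert}
Suppose that $\|\Sigma\|=1$, $\bar g_r\ge1/a$ and $0<\eps\le\tau/4$. Let $\mathcal B$ be the set of covariance operators $A$ with $\|A-\Sigma\|\le\eps$. For $A\in\mathcal B$, the vector $\hat\theta(A)$ is a positive multiple of $\theta+w(A)$ for some $w(A)\perp\theta$. Put
\[
R(A)=w(A)-C(A-\Sigma)\theta .
\]
Then, for all $A,A'\in\mathcal B$,
\begin{gather}
\|w(A)\|\le3a\eps<1/5,\qquad \|w(A)-w(A')\|\le3a\|A-A'\|,\label{wlip}\\
\|R(A)-R(A')\|\le12a^2\eps\|A-A'\|,\label{Rlip}\\
w(JAJ)=-w(A),\qquad R(JAJ)=-R(A).\label{flip}
\end{gather}
\end{lemma}

\begin{proof}
List eigenvalues in non-increasing order, with multiplicities. Weyl's inequality states that $|\lambda_k(A)-\lambda_k(A')|\le\|A-A'\|$. So, for each $s\le r$, the eigenvalues of $A$ that correspond to $\mu_s$ lie within $2\eps$ of one another and at least $1/a-2\eps$ away from the rest of the spectrum. Since $1/2<\|A\|<2$, we have $2\eps<\tau\|A\|<1/a-2\eps$. The $r$-th cluster is therefore the single simple eigenvalue $\lambda_k(A)$, where $k$ is the index with $\lambda_k(\Sigma)=\mu$.

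Put $F=A-\Sigma-(\lambda_k(A)-\mu)I$, and define $F'$ from $A'$ in the same way. With $d=\|A-A'\|$, Weyl's inequality gives
\[
\|CF\|\le2a\eps\le1/8,\qquad \|C(F-F')\|\le2ad .
\]
The eigenvector $y=\hat\theta(A)$ satisfies $(\mu I-\Sigma)y=Fy$, and so $y-\ip y\theta\theta=CFy$. As $\|CF\|<1$, we have $\ip y\theta\ne0$. Dividing by this number, we get
\[
w=CF(\theta+w),\qquad R=CFw,
\]
where the second identity uses $C\theta=0$. The first identity gives $\|w\|\le1/7$ and
\[
\|w-w'\|=\|CF(w-w')+C(F-F')(\theta+w')\|\le\tfrac18\|w-w'\|+\tfrac{16}7ad .
\]
Thus $\|w-w'\|\le3ad$. Taking $A'=\Sigma$, for which $w'=0$, completes \eqref{wlip}. The second identity now gives
\[
\|R-R'\|=\|CF(w-w')+C(F-F')w'\|\le2a\eps\cdot3ad+2ad\cdot3a\eps ,
\]
which is \eqref{Rlip}. Finally, $JAJ$ lies in $\mathcal B$, and its $k$-th eigenvector is $J(\theta+w)=\theta-w$. Also $C(JAJ-\Sigma)\theta=CJ(A-\Sigma)\theta=-C(A-\Sigma)\theta$. This proves \eqref{flip}.
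\end{proof}

\section{Main Results}

For $u\in\HH$, $\fr>1$ and $\sigma_0>0$, define
\[
\sigma_r^2(\Sigma;u)=\mu\ip{\Sigma Cu}{Cu},\qquad
\mathcal S(\fr)=\Bigl\{\Sigma:\ \er(\Sigma)\le\fr,\ \frac{\|\Sigma\|}{\bar g_r(\Sigma)}\le a,\ \sigma_r^2(\Sigma;u)\ge\sigma_0^2\Bigr\}.
\]
The class $\mathcal S(\fr)$ is denoted by $\mathcal S^{(r)}(\fr,a,\sigma_0,u)$ in \cite{KLN}.

Given $m<n/3$, divide the data into three consecutive subsamples of sizes $n'=n-2m$, $m$ and $m$. Let $\hat\Sigma^{(j)}$ be their sample covariances and $\hat\theta^{(j)}=\hat\theta(\hat\Sigma^{(j)})$. The estimator of \cite{KLN} is
\begin{equation}\label{est}
\check\theta=\frac{\hat\theta^{(1)}}{\check d\vee(1/2)},\qquad
\check d=\frac{\ip{\hat\theta^{(1)}}{\hat\theta^{(2)}}}{\ip{\hat\theta^{(2)}}{\hat\theta^{(3)}}^{1/2}} .
\end{equation}
If $\ip{\hat\theta^{(2)}}{\hat\theta^{(3)}}\le0$, give $\check d$ any value. In all cases $\|\check\theta\|\le2$.

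The following is the main theorem of \cite{KLN}, Theorem 3.3 there. We write $Z$ for a standard normal variable and $\Phi$ for its distribution function.

\begin{thm}\label{main}
Fix $u\in\HH$, $a>1$ and $\sigma_0>0$. Let $1<\fr_n=o(n)$, and let $m=m_n$ satisfy $m_n=o(n)$ and $n\fr_n=o(m_n^2)$. Put
\[
W_n=\frac{\sqrt n\,\bigl(\ip{\check\theta}{u}-\ip{\theta_r(\Sigma)}{u}\bigr)}{\sigma_r(\Sigma;u)} .
\]
Then, as $n\to\infty$,
\begin{equation}\label{clt}
\sup_{\Sigma\in\mathcal S(\fr_n)}\ \sup_{x\in\R}\ \bigl|\PP_\Sigma\{W_n\le x\}-\Phi(x)\bigr|\to0 .
\end{equation}
If $\ell:\R\to\R$ is continuous and $|\ell(x)|\le c_1e^{c_2|x|}$ for some constants $c_1,c_2>0$, then also
\begin{equation}\label{risk}
\sup_{\Sigma\in\mathcal S(\fr_n)}\bigl|\E_\Sigma\,\ell(W_n)-\E\,\ell(Z)\bigr|\to0 .
\end{equation}
\end{thm}

\begin{remark}
The losses in \cite[Assumption 3.1]{KLN} are even, convex and nondecreasing on $\R_+$, vanish at $0$, and grow at most exponentially. They are continuous, so \eqref{risk} covers all of them.
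\end{remark}

The limiting variance is optimal, by \cite[Theorem 3.2]{KLN}. We state the local form of that result, which implies the global one. Let $\mathring{\mathcal S}(\fr)$ be defined like $\mathcal S(\fr)$, but with strict inequalities.

\begin{thm}\label{lower}
Let $\Sigma_0\in\mathring{\mathcal S}(\fr)$, and choose signs so that $\ip{\theta_r(\Sigma)}{\theta_r(\Sigma_0)}\ge0$. For every $\eps>0$,
\[
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\Sigma\in\mathring{\mathcal S}(\fr),\ \|\Sigma-\Sigma_0\|_1\le\eps}
\frac{n\,\E_\Sigma\bigl(T_n-\ip{\theta_r(\Sigma)}{u}\bigr)^2}{\sigma_r^2(\Sigma;u)}\ge1,
\]
where the infimum is over all estimators $T_n=T_n(X_1,\dots,X_n)$.
\end{thm}

The proofs of the two theorems are independent of each other.

\section{Proof of Theorem \ref{main}}

We first compare the estimation error with the linear term
\[
\Lambda_n=\ip{C(\hat\Sigma^{(1)}-\Sigma)\theta}{u}=\frac1{n'}\sum_{i=1}^{n'}\ip{X_i}{\theta}\ip{X_i}{Cu}.
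\]

\begin{proposition}\label{key}
There are numerical constants $c,K>0$ with the following property. If $\|\Sigma\|/\bar g_r\le a$, $t\ge1$ and $\er(\Sigma)+t\le c\tau^2m$, then with probability at least $1-11e^{-t}$,
\[
\bigl|\ip{\check\theta-\theta}{u}-\Lambda_n\bigr|\le Ka^2\|u\|\,\frac{\sqrt{(\er(\Sigma)+t)\,t}}{m}.
\]
\end{proposition}

\begin{proof}
By scaling, assume $\|\Sigma\|=\|u\|=1$. Take $c=(4K_0)^{-2}$, so that
\[
\eps:=K_0\sqrt{(\er(\Sigma)+t)/m}\le\tau/4 .
\]
Regard the data as one Gaussian vector $Y=(X_1,\dots,X_n)$ in $\HH^n$, whose covariance has norm $1$, and regard the $\hat\Sigma^{(j)}$ as functions on $\HH^n$. Let
\[
\Omega=\bigl\{x\in\HH^n:\ \|\hat\Sigma^{(j)}(x)-\Sigma\|\le\eps\ \text{ for } j=1,2,3\bigr\}.
\]
By \eqref{opnorm}, $\PP\{Y\notin\Omega\}\le3e^{-t}$. On $\Omega$, put $w_j=w(\hat\Sigma^{(j)})$ and
\[
f_0=\ip{R(\hat\Sigma^{(1)})}{u},\qquad f_1=\ip{w_1}{w_2},\qquad f_2=\ip{w_2}{w_3},\qquad f_3=\|w_2\|^2-\|w_3\|^2 .
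\]

\emph{A formula for the estimator.} On $\Omega$ we have $\hat\theta^{(j)}=(\theta+w_j)/s_j$, where $s_j^2=1+\|w_j\|^2$. Substitution in \eqref{est} gives
\[
\check d=\frac1{s_1\kappa},\qquad\text{where}\quad
\kappa=\frac{(1+f_2)^{1/2}\,(1+f_3/s_3^2)^{1/4}}{1+f_1}.
\]
By \eqref{wlip}, $1\le s_j\le6/5$ and $|f_1|,|f_2|,|f_3|\le1/25$. Hence $|\kappa-1|\le2(|f_1|+|f_2|+|f_3|)$ and $\check d>1/2$. It follows that $\check\theta=\kappa(\theta+w_1)$, and therefore
\begin{equation}\label{decomp}
\bigl|\ip{\check\theta-\theta}{u}-\Lambda_n\bigr|
=\bigl|f_0+(\kappa-1)\ip{\theta+w_1}{u}\bigr|
\le3\sum_{i=0}^3|f_i| .
\end{equation}

\emph{Lipschitz constants.} For a subsample of size $N\ge m$, write $\hat\Sigma^{(j)}(x)=T_xT_x^*$, where the columns of $T_x:\R^N\to\HH$ are the observations divided by $\sqrt N$. For $x,x'\in\Omega$ we have $\|T_x\|,\|T_{x'}\|\le\sqrt{1+\eps}\le3/2$ and $\|T_x-T_{x'}\|\le\|x-x'\|/\sqrt m$. Thus
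\[
\|\hat\Sigma^{(j)}(x)-\hat\Sigma^{(j)}(x')\|\le3\|x-x'\|/\sqrt m .
\]
By \eqref{wlip}, each $w_j$ is then $9a/\sqrt m$-Lipschitz on $\Omega$ and bounded by $3a\eps$. Using \eqref{Rlip} for $f_0$, we see that all four functions $f_i$ are $L$-Lipschitz on $\Omega$, with $L=108a^2\eps/\sqrt m$.

\emph{Symmetry.} Let $U$ apply $J$ to every observation in the first and third subsamples. Let $V$ exchange the second and third subsamples. Both maps are linear isometries of $\HH^n$, and both preserve $\Omega$ and the law of $Y$. The map $U$ replaces $\hat\Sigma^{(j)}$ by $J\hat\Sigma^{(j)}J$ for $j=1,3$, so \eqref{flip} gives
\[
f_i\circ U=-f_i\quad(i=0,1,2).
\]
Clearly $f_3\circ V=-f_3$. By Lemma \ref{odd}, with probability at least $1-3e^{-t}-8e^{-t}$ we have $Y\in\Omega$ and $\max_i|f_i(Y)|\le L\sqrt{2t}$. Inserting this in \eqref{decomp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
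It is enough to prove convergence along an arbitrary sequence $\Sigma=\Sigma_n\in\mathcal S(\fr_n)$. Put $Z_n=\sqrt n\,\Lambda_n/\sigma_r(\Sigma;u)$. The Gaussian variables $\ip{X_i}{\theta}$ and $\ip{X_i}{Cu}$ are uncorrelated, and the product of their variances is $\sigma_r^2(\Sigma;u)$. Hence $Z_n=(\sqrt n/n')\sum_{i\le n'}\xi_i\eta_i$, with independent standard normal $\xi_i,\eta_i$. For every $s\in\R$ and all large $n$,
\begin{equation}\label{mgf}
\E e^{sZ_n}=\bigl(1-s^2n/n'^2\bigr)^{-n'/2}\longrightarrow e^{s^2/2}.
\end{equation}
In particular, $Z_n\to Z$ in law.

Let $\rho_n=\sqrt{n\fr_n}/m$ and $t_n=c\tau^2m/2$. The hypotheses give $\rho_n\to0$, $t_n\to\infty$ and $\fr_n/m=\rho_n^2m/n\to0$. Since $\fr_n+t\le2\fr_nt$ for $t\ge1$, Proposition \ref{key} shows that, for large $n$,
\begin{equation}\label{tail}
\PP\{|W_n-Z_n|>M\rho_nt\}\le11e^{-t},\qquad1\le t\le t_n,
\end{equation}
where $M$ does not depend on $n$. So $W_n\to Z$ in law. As $\Phi$ is continuous, this is \eqref{clt}.

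For \eqref{risk}, it remains to show that $\ell(W_n)$ is uniformly integrable. Since $\|\check\theta\|\le2$ and $\rho_nt_n\ge c\tau^2\sqrt n/2$, we can enlarge $M$ so that
\[
|W_n|\le3\sqrt n\,\|u\|/\sigma_0\le M\rho_nt_n .
\]
The variable $D_n=(|W_n|-|Z_n|)_+$ is at most $|W_n-Z_n|$ and at most $|W_n|$. It therefore satisfies $\PP\{D_n>M\rho_nt\}\le11e^{-t}$ for \emph{all} $t\ge1$. Since $\rho_n\to0$, we get $\limsup_n\E e^{sD_n}<\infty$ for every $s>0$. By $|W_n|\le|Z_n|+D_n$, \eqref{mgf} and the Cauchy--Schwarz inequality, $\limsup_n\E e^{2c_2|W_n|}<\infty$. Thus $\ell(W_n)$ is bounded in $L^2$, and \eqref{risk} follows.
\end{proof}

\section{Proof of Theorem \ref{lower}}

Let $\theta$, $\mu$ and $C$ refer to $\Sigma_0$. Let $\Pi$ be the spectral projection of $\Sigma_0$ for the eigenvalues $\mu_1,\dots,\mu_N$, where $N\ge r$, and put $\mathcal I=\sigma_r^2(\Sigma_0;\Pi u)$. By the choice of $N$, we can make $\mathcal I$ as close to $\sigma_r^2(\Sigma_0;u)>0$ as we wish. Define
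\[
v=\mu\Sigma_0C^2\Pi u,\qquad G=v\otimes\theta-\theta\otimes v,\qquad O_s=e^{sG},\qquad \Sigma_s=O_s\Sigma_0O_s^* .
\]
The operators $O_s$ are rotations of the finite-dimensional space $\Pi\HH$, and they fix its orthogonal complement.

All the $\Sigma_s$ have the same eigenvalues. Moreover, $\sigma_r(\Sigma_s;u)=\sigma_r(\Sigma_0;O_s^*u)$ and $\|\Sigma_s-\Sigma_0\|_1$ are continuous in $s$. So, if $b>0$ is small, then for $|s|\le b$ the operator $\Sigma_s$ lies in the set over which the supremum is taken, and $\theta_r(\Sigma_s)=O_s\theta$. The functional to be estimated is the smooth function $\psi(s)=\ip{O_s\theta}{u}$, and
\[
\psi'(0)=\ip vu=\mathcal I .
\]

Under $\Sigma_s$, the vector $(I-\Pi)X_i$ is independent of $\Pi X_i$, and its law does not depend on $s$. The Fisher information of one observation is therefore $\frac12\|\Sigma_s^{-1/2}\dot\Sigma_s\Sigma_s^{-1/2}\|_2^2$, computed on $\Pi\HH$. It is constant in $s$, because $\dot\Sigma_s=O_s\dot\Sigma_0O_s^*$. We have
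\[
\dot\Sigma_0=G\Sigma_0-\Sigma_0G=h\otimes\theta+\theta\otimes h,\qquad
h=(\mu I-\Sigma_0)v=\mu\Sigma_0C\Pi u\perp\theta .
\]
Hence the information equals $\|\Sigma_0^{-1/2}h\|^2/\mu=\mathcal I$.

Let $\pi$ be a smooth probability density on $[-b,b]$ that vanishes at the endpoints and has $\mathcal I_\pi=\int\pi'^2/\pi<\infty$. The van Trees inequality \cite{GL} gives, for every estimator $T_n$,
\[
\int\E_{\Sigma_s}\bigl(T_n-\psi(s)\bigr)^2\,\pi(s)\,ds\ \ge\ \frac{\bigl(\int\psi'\pi\bigr)^2}{n\mathcal I+\mathcal I_\pi}.
\]
The lower limit in the theorem is thus at least
\[
\frac{\bigl(\int\psi'\pi\bigr)^2}{\mathcal I\,\sup_{|s|\le b}\sigma_r^2(\Sigma_s;u)} .
\]
As $b\to0$, this tends to $\mathcal I/\sigma_r^2(\Sigma_0;u)$, which can be made arbitrarily close to $1$. \qed

\end{document}
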